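# Curved transonic shocks and vortex breakdown for steady 3-d axisymmetric full Euler flows with general swirl in a finite cylindrical nozzle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady axisymmetric transonic shocks of the full Euler system in a cylinder, with a columnar vortex as the supersonic inflow. A plane shock followed by a columnar flow is possible only when a certain defect $D$ of the inflow vanishes identically. The known solutions with large swirl are small perturbations of this case. We treat inflows with $D\ge0$, without smallness assumptions. This class contains every swirl profile carried at uniform temperature and axial speed.

We construct a connected family of curved shocks that starts at the normal shock. It continues along any path of such inflows unless the downstream flow approaches a sonic state or its axial velocity approaches zero. An explicit nonexistence theorem shows that one of these must happen as the swirl grows. When the pressure deficit of the vortex is spread over many radial scales, we find the sharp threshold. For constant receiver pressure and swirl slower than the downstream sound speed, the threshold is reached when the pitot pressure on the axis equals the normal-shock pressure at the wall.

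## 1. Introduction

Steady flow of a polytropic gas in three dimensions obeys
$$
\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \operatorname{div}(\rho B\mathbf u)=0. \tag{1.1}
$$
Here $p=e^S\rho^\gamma$ with $\gamma>1$, $c^2=\gamma p/\rho$, and $B=\frac12|\mathbf u|^2+\frac{c^2}{\gamma-1}$. In the nozzle problem of Courant and Friedrichs [9], a given supersonic stream passes through a shock and meets a pressure condition at the exit.

Fang, Gao, Xiang and Zhao [14] asked whether such shocks exist for general swirl. They characterized the columnar vortices that remain columnar behind a plane shock. In sufficiently narrow cylinders they constructed and located shocks for small perturbations of these. Their characterization is a differential equation tying the Mach number to the swirl, and a general vortex does not satisfy it.

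For a general vortex there is no nearby background solution. In experiments and computations the shock bulges upstream, and a sufficiently strong vortex breaks down [10, 12]. We study this regime in two steps.

*Step 1.* We prove a global existence theorem (Theorem 2.2). The swirl, the vorticity and the dimensions of the nozzle are not assumed small.

*Step 2.* We study where existence ends. Theorem 2.3 gives an explicit obstruction and a finite critical swirl. Theorem 2.4 gives an asymptotically sharp criterion for vortices whose pressure changes little across each dyadic annulus. Their swirl speed and total pressure deficit may be of order one, and their vorticity is unrestricted. Corollary 2.5 is a rigorous criterion of the type proposed heuristically by Mahesh [22] and Smart–Kalkhoran [26].

There are three main difficulties.

- The entropy behind the shock is unknown and has no a priori derivative bound. We use the pressure and flow direction, whose equations contain no derivative of the entropy. A further change of unknowns turns the whole subsonic part of the shock polar into a Dirichlet condition.
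- The swirl term has the wrong sign for a maximum principle. We modify the equations so that every fixed point has nonnegative radial velocity and then solves the original problem.
- The equations contain a scale-critical quadratic term at the axis, so the shock could conceivably develop a conical tip. We exclude this by a rigidity theorem, based on monotonicity of the pressure along the axis and unique continuation from the axis. The same theorem gives the sharp criterion.

Earlier multidimensional existence results for transonic nozzle shocks are perturbative. For straight or almost straight nozzles see [2, 6, 7, 24]. Fang–Xin [16] determined the shock position from the receiver pressure, and their method was developed in [13, 14, 30, 31]. For divergent geometries see [19, 21, 27, 28, 29]. Fang–Liu–Yuan [15] proved global uniqueness in two dimensions for uniform inflow.

For shock-free subsonic flow, existence up to a critical parameter goes back to Bers [1]. See [5] for large vorticity and [11] for swirl. Chen–Feldman [3] used degree theory for large self-similar shocks in potential flow. Our combination of global continuation with a sign condition follows the tradition of Rabinowitz [25] and Constantin–Strauss [8]. The pressure–angle formulation is classical (see [4, 16]), and our Lagrangian coordinate is a variant of those in [13, 28]. We know of no earlier global existence theorem for swirling transonic shocks, and no earlier proof of a breakdown criterion for them.

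Section 2 states the problem and the theorems. Section 3 reformulates the problem, and Section 4 constructs the fixed-point map. Section 5 contains the a priori estimates. The theorems are proved in Section 6.

## 2. Mathematical formulation and main theorems

### 2.1. The free boundary problem

After scaling, the cylinder has radius $1$. Let $(u,v,w)$ be the axial, radial and swirl velocities in the coordinates $(z,r)$, and put $q=\sqrt{u^2+v^2}$. As in [14], the flow is called *quasi-subsonic* if $q<c$.

An *inflow* is a solution of (1.1) that depends only on $r$ and satisfies
$$
v_-=0,\qquad \rho_-,p_->0,\qquad u_->c_-,\qquad p_-'=\rho_-w_-^2/r .
$$
We assume that $\rho_-,p_-,u_-$ and $w_-/r$ are smooth functions of $r^2\in[0,1]$. A path of inflows is continuous if these functions vary continuously in $C^1$. Put
$$
m=\rho_-u_-,\quad k=\frac{2\rho_-u_-^2}{\gamma+1},\quad p_N=k-\frac{\gamma-1}{\gamma+1}p_-,\quad \rho_N=\frac{(\gamma+1)\rho_-u_-^2}{(\gamma-1)u_-^2+2c_-^2}.
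$$
The subscript $N$ refers to the state behind a normal shock. On a shock $z=\varphi(r)$ with slope $s=\varphi'$, the Rankine–Hugoniot conditions are
$$
p=p_N-\frac{ks^2}{1+s^2},\quad u=u_--\frac{p-p_-}{m},\quad v=\frac{s(p-p_-)}m,\quad w=w_-,\quad \rho(u-sv)=m. \tag{2.1}
$$
They imply $B=B_-$ and $S=S_H(p,r)$, where the Hugoniot entropy $S_H$ increases with $p$.

Define the *defect* of the inflow by
$$
D(r)=p_N'(r)-\rho_N(r)w_-^2(r)/r .
$$
The special solutions of [14] correspond exactly to $D\equiv0$.

**⟦FBP⟧.** Given an inflow, $L>0$ and $\lambda\in[0,1]$, find $\varphi\in C^1([0,1])$ with $\varphi(1)=0$ and $\varphi<L$, and an axisymmetric flow in $\Omega=\{\varphi(r)<z<L,\ r<1\}$, such that the following hold.

1. On $\overline\Omega$, the functions $\rho,p,\mathbf u$ are Hölder continuous with every exponent below $1$. They are $C^1$ except possibly on the two circles where the wall meets the shock and the exit. Also $p\in H^1(\Omega)$.
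2. The system (1.1) holds, and $\rho>0$, $u>0$, $q<c$ on $\overline\Omega$.
3. On the shock, (2.1) holds and $p>p_-$. On the wall, $v=0$.
4. At the exit,
$$
\partial_rp=\lambda\rho w^2/r. \tag{2.2}
$$

A solution is *diverging* if $v\ge0$. Its *margin* is
$$
\mu=\min\Big\{\min_{\overline\Omega}u,\ 1-\max_{\overline\Omega}\frac qc\Big\}>0 .
$$

**Remark 2.1.** The case $\lambda=0$ is a constant receiver pressure. The case $\lambda=1$ is radial equilibrium at the exit, which the special solutions of [14] satisfy. Since $|\varphi'|<u_-/c_-$, the entrance may be placed at any $z\le-\max u_-/c_-$.

As in [6, 7], one point of the shock is prescribed, here at an arbitrary distance $L$ from the exit, and the level of the exit pressure is part of the solution. We do not prove uniqueness, nor do we invert the relation between $L$ and that level.

### 2.2. Step 1: a global family of shocks

We compare solutions in the uniform norm of $(\varphi',\rho,p,\mathbf u)$, after stretching $\Omega$ linearly in $z$ onto a fixed cylinder.

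**Theorem 2.2.** Let $\gamma>1$, $L>0$ and $\lambda\in[0,1]$. Consider a continuous path of inflows with $D\ge0$, indexed by $t\in[0,1]$, that starts at a uniform flow without swirl. There is a connected set $\mathscr K$ of pairs consisting of a value of $t$ and a diverging solution of ⟦FBP⟧ for that inflow. It contains the normal shock at $t=0$, and at least one of the following holds:

(i) $\mathscr K$ contains a solution for every $t\in[0,1]$;

(ii) $\inf_{\mathscr K}\mu=0$.

For each of these solutions, $p$ is nondecreasing along the axis and nonincreasing along the wall. Moreover $v>0$ and $\varphi'>0$ for $0<r<1$, unless both $D\equiv0$ and $(1-\lambda)w_-\equiv0$.

### 2.3. Step 2: breakdown

Fix $M>1$. Every swirl profile $w_-$ defines the inflow
$$
c_-\equiv1,\qquad u_-\equiv M,\qquad p_-(r)=\exp\Big(-\gamma\int_r^1\frac{w_-^2}{r'}\,dr'\Big),\qquad\rho_-=\gamma p_- . \tag{2.3}
$$
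The ratios $x_N=p_N/p_-$ and $R_N=\rho_N/\rho_-$ are constants, and $x_N>R_N$ because a shock heats the gas. Hence $D=(x_N-R_N)\rho_-w_-^2/r\ge0$. We measure the vortex by
$$
\Pi=\log\frac{p_-(1)}{p_-(0)}=\gamma\int_0^1\frac{w_-^2}{r}\,dr,\qquad \delta=\sup_{0<y\le1}\int_{y/2}^y\frac{w_-^2}{r}\,dr .
$$

**Theorem 2.3.** Consider (2.3), and assume that $\lambda=0$ or that $(rw_-)^2$ is nondecreasing. A diverging solution can exist only if
$$
\Big(1-\frac{\lambda(\gamma+1)}{2+(\gamma-1)M^2}\Big)\Pi<\frac\gamma{\gamma-1}\log\frac{\gamma+1}2 . \tag{2.4}
$$
For $\lambda=0$, this condition is necessary for any solution.

If $w_-\not\equiv0$, there is a critical value $\sigma_*\in(0,\infty)$ and a connected family of diverging solutions with swirls $\sigma w_-$, $0\le\sigma\le\sigma_*$. This family contains a solution for every $\sigma<\sigma_*$, and the infimum of its margins is zero.

For the sharp criterion we introduce functions of a pressure ratio $x$:
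$$
\bar\rho=R_N\Big(\frac x{x_N}\Big)^{1/\gamma},\qquad \bar c^2=\frac x{\bar\rho},\qquad \bar u^2=M^2+\frac{2(1-\bar c^2)}{\gamma-1},\qquad j=\frac{\bar\rho\bar u}M .
$$
Define $x_*<x_N<x_0$ by $\bar u(x_*)=\bar c(x_*)$ and $\bar u(x_0)=0$. Thus $x_0p_-$ is the pitot pressure, that is, the total pressure behind a normal shock. The function $j$ decreases strictly on $[x_*,x_0]$, and $j(x_N)=1$. Put
$$
\bar q(x,w)^2=\bar u(x)^2+w^2(1-j(x)),\qquad \Phi(x,w)=\frac{Mj(x)^2}{\bar q(x,w)},
$$
and solve
$$
-yX'(y)=\gamma w_-^2(y)\big(X-\lambda\Phi(X,w_-(y))\big),\qquad X(1)=x_N. \tag{2.5}
$$
On $[x_N,x_0)$ we have $\Phi\le jx/\bar c^2<x$, so $X$ is nondecreasing toward the axis.

If $X$ reaches $x_0$ on $[0,1]$, set $\bar\mu=0$. Otherwise set
$$
\bar M=\max_{0\le y\le1,\ x_N\le x\le X(y)}\frac{\bar q(x,w_-(y))}{\bar c(x)},\qquad \bar\mu=\min\{\bar u(X(0)),\,1-\bar M\}.
$$

**Theorem 2.4.** Fix $\gamma,M,\lambda$ and positive numbers $K,\kappa,\varepsilon$. There is $\delta_0>0$ such that the following holds for (2.3) whenever $|w_-|,\Pi,L^{-1}\le K$ and $\delta\le\delta_0$.

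(a) If $\bar\mu\ge\kappa$, there is a diverging solution with $\mu\ge\kappa/2$.

(b) If there is a diverging solution with $\mu\ge\kappa$, then $X(0)<x_0$, and every such solution satisfies
$$
\max\frac vu+\big|\min u-\bar u(X(0))\big|+\Big|\max\frac qc-\bar M\Big|\le\varepsilon .
$$

**Corollary 2.5.** Let $\lambda=0$. Consider a sequence of inflows (2.3) and lengths with
$$
|w_{-,n}|\le w_0<\bar c(x_N),\qquad \delta_n\to0,\qquad \Pi_n\to\Pi<\infty,\qquad \inf L_n>0 .
$$
Diverging solutions with margins bounded away from zero exist for all large $n$ if and only if
$$
\Pi<\Pi_*:=\log\frac{x_0}{x_N}=\frac{\gamma}{\gamma-1}\log\Big(1+\frac{\gamma-1}2\cdot\frac{2+(\gamma-1)M^2}{2\gamma M^2-\gamma+1}\Big).
$$
For such solutions,
$$
\min u_n\to\bar u(x_Ne^{\Pi}),\qquad \limsup_n\max\frac{q_n}{c_n}\le\frac{\max\{\bar u(x_N),w_0\}}{\bar c(x_N)}<1 .
$$
Since $\bar u(x_Ne^\Pi)\to0$ as $\Pi\uparrow\Pi_*$, the degeneration at the threshold is stagnation.

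**Remark 2.6.** Any positive values of $\Pi$ and $\max|w_-|$ are compatible with arbitrarily small $\delta$: place one thin swirling layer in each of many dyadic annuli. The constant $\delta_0$ depends on no derivative of $w_-$ and on no upper bound for $L$. For $\gamma=1.4$ and $M=2$, the threshold is $p_-(0)/p_-(1)\approx0.798$.

## 3. Reformulation in the quasi-subsonic domain

### 3.1. Lagrangian coordinates

Consider a diverging solution. By (2.1), $\varphi'\ge0$ and $\varphi'(0)=\varphi'(1)=0$. Label each streamline by its upstream radius $y$, so that the mass stream function is $\int_0^ym\,y'dy'$. In the coordinates $(z,y)$ the domain is again $\Omega=\{\varphi(y)<z<L,\ 0<y<1\}$. Inflow quantities are henceforth evaluated at $y$.

Put $W=v/u$, $Z=rW$ and $\tau=1/(\rho u)$. Then $r=y$ on the shock, and
$$
r_z=W,\qquad r(z,y)^2=2\int_0^ym\tau(z,y')\,y'dy'. \tag{3.1}
$$
The segment of integration lies in $\overline\Omega$ because $\varphi$ is nondecreasing. Since $S$, $B$ and $rw$ are transported,
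$$
S=S(y),\qquad w=\frac{yw_-}r,\qquad q^2=2B_--w^2-\frac{2c^2}{\gamma-1},\qquad u=\frac q{\sqrt{1+W^2}}, \tag{3.2}
$$
where $\rho$ and $c$ are functions of $(p,S)$. The mass and radial momentum equations become
$$
Z_y=my\,\tau_z,\qquad v_z+\frac r{my}(p_y-f)=0,\qquad f:=\frac{myw^2}{r^2u}. \tag{3.3}
$$
The axial momentum equation follows from these and (3.2), since $u>0$. The exit condition is $p_y=\lambda f$.

Differentiating (3.2) along a streamline gives
$$
\frac{\tau_z}\tau=\frac{1-q^2/c^2}{\rho q^2}p_z+\frac{WW_z}{1+W^2}-\frac{w^2W}{rq^2},\qquad
\frac{v_z}u=\frac{W_z}{1+W^2}-\frac{Wp_z}{\rho q^2}+\frac{w^2W^2}{rq^2}.
$$
Also $rW_z=Z_z-W^2$. Let $J(\zeta_1,\zeta_2)=(\zeta_2,-\zeta_1)$. Solving (3.3) for $\nabla Z$, we obtain
$$
J\nabla Z=y\big\{A(\nabla p-fe_2)+b\big\}, \tag{3.4}
$$
where, with $\vartheta=1$,
$$
A=\frac1{\rho u^2}\begin{pmatrix}m\tau(1-u^2/c^2)&-\vartheta rW/y\\ -rW/y&\vartheta(1+W^2)r^2/(y^2m\tau)\end{pmatrix},\qquad
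b=-\frac1y\begin{pmatrix}rWf/(\rho u^2)\\ W^2(1-w^2/u^2)\end{pmatrix}. \tag{3.5}
$$
For $\vartheta=1$, the matrix $A$ is symmetric and $\det A=(r/y)^2(1-q^2/c^2)/(\rho u^2)^2$.

Other values of $\vartheta$ will be needed in Section 4. If (3.2) holds and $r_z=W=Z/r$, the same algebra shows that (3.4) is equivalent to (3.3) with $p_y-f$ replaced by $\vartheta(p_y-f)$.

We call the data *$K$-bounded* if
$$
\rho_-,\ p_-,\ u_--c_-,\ L\ge K^{-1},\qquad \rho_-,\ p_-,\ u_-,\ |w_-|,\ y|\rho_-'|,\ y|u_-'|\le K .
$$
A matrix is called *positive* if its symmetric part is positive definite. Put $c_*^2=(2c_-^2+(\gamma-1)u_-^2)/(\gamma+1)$.

**Lemma 3.1.** A diverging solution satisfies $r\ge y$, $c>c_*$ and $p>p_-u_-/c_-$. Its pressure is nondecreasing along the axis and nonincreasing along the wall.

If the data are $K$-bounded and $\mu\ge\kappa$, then $\rho,\ p-p_-,\ u,\ c,\ \tau$ and $r/y$ lie between positive constants, $W$ and $\varphi'$ are bounded, and $A$ is uniformly elliptic. The constants depend only on $\gamma,K,\kappa$.

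*Proof.* Since $W\ge0$, we have $r\ge y$ and $w^2\le w_-^2$. Then (3.2) and $q<c$ give $c>c_*$.

Let $p_*,\rho_*$ be the pressure and density with sound speed $c_*$ and entropy $S_N$. Since $S\le S_N$, we get $p>p_*$. At fixed entropy and total enthalpy the mass flux is largest at the sonic state, so
$$
\gamma p_-u_-/c_-^2=m=\rho_Nu_N<\rho_*c_*=\gamma p_*/c_* .
$$
As $c_*>c_-$, this gives $p_*>p_-u_-/c_-$.

By (3.1), $m\tau=\lim_{y\to0}r^2/y^2$ on the axis, and $m\tau=\lim_{y\to1}(1-r^2)/(1-y^2)$ on the wall. On both lines $\tau$ is an increasing function of $p$. The monotonicity of $p$ therefore follows from $r_z\ge0$.

Finally, (3.2) bounds $q$ and $c$ above, and $S_-\le S\le S_N$. The remaining bounds follow from $\mu\ge\kappa$, (2.1), (3.1) and (3.5). ∎

### 3.2. Straightening the shock polar

Fix a smooth positive function $g_0$ on $(0,\infty)$ with $g_0(\zeta)=(1-\zeta)/\zeta$ for $\zeta\le2/(\gamma+1)$. Put
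$$
g(p,y)=g_0\Big(\frac{p-p_-}{mu_-}\Big).
$$
By (2.1), $s=gW$ on the shock. Writing $\beta_+=\max\{\beta,0\}$, introduce
$$
\xi=L\frac{z-\varphi(y)}{L-\varphi(y)},\qquad \beta=\frac{gZ}y,\qquad a=p+N,\qquad N=\Big(1-\frac\xi L\Big)\frac{k\beta_+^2}{1+\beta_+^2}. \tag{3.6}
$$
The domain becomes $\mathcal R=(0,L)\times(0,1)$, and $\varphi'(y)=\beta(0,y)$. The boundary conditions become
$$
a(0,y)=p_N(y),\qquad a(L,y)=\text{const}+\lambda\int_0^yf(L,y')\,dy',\qquad \beta(\xi,0)=\beta(\xi,1)=0. \tag{3.7}
$$

**Lemma 3.2.** If $A$ is positive, then (3.4) is equivalent under (3.6) to a system
$$
J\nabla(y\beta)=y(\mathbf A\nabla a+F)\quad\text{in }\mathcal R, \tag{3.8}
$$
whose coefficients contain no derivatives of $a$ or $\beta$. The matrix $\mathbf A$ is positive. It is diagonal wherever $A$ is diagonal and $\beta=\varphi'=0$.

Under the uniform bounds of Lemma 3.1, $\mathbf A$ is uniformly elliptic and
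$$
|F+f\mathbf Ae_2|\le C|\beta|\Big(\frac{|\beta|+w_-^2}y+|\rho_-'|+|u_-'|\Big),\qquad 0\le f\le C\frac{w_-^2}y. \tag{3.9}
$$

*Proof.* Work first in $(z,y)$, and put $G=J\nabla(y\beta)/y$. Since $y\beta=gZ$, equation (3.4) reads $G=A_1(\nabla p-fe_2)+b_1$, where
$$
A_1=gA+\frac{\beta g_p}gJ,\qquad b_1=gb+\frac\beta g(g_y+fg_p)e_1 .
$$
We also have $\nabla\beta=-JG-\beta e_2/y$ and $\nabla a=\nabla p+N_\beta\nabla\beta+\nabla'N$, where $\nabla'$ is taken at fixed $\beta$. Hence $G=A_2(\nabla a-fe_2+b_2)$, where
$$
A_2=(A_1^{-1}-N_\beta J)^{-1},\qquad b_2=A_1^{-1}b_1+N_\beta\beta e_2/y-\nabla'N .
$$
Inversion and the addition of multiples of $J$ both preserve positivity.

Finally, with $T=\partial(\xi,y)/\partial(z,y)$,
$$
\mathbf A=\frac{TA_2T^{\top}}{\det T},\qquad F=-f\mathbf Ae_2+\frac{TA_2b_2}{\det T}.
$$
All the assertions follow from these formulas and $N_\beta=O(|\beta|)$. ∎

## 4. The linear problem and the fixed-point map

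### 4.1. The linear problem

Let $\mathcal P=(0,L)\times\{|x'|<1\}\subset\mathbb R^3$. In this section, functions on $\mathcal R$ are regarded as functions on $\mathcal P$ with $y=|x'|$, and integral norms are taken in $\mathcal P$.

We use the local $L^\nu$ theory for $\operatorname{div}(\mathbf A\nabla a+F)=0$ with continuous uniformly elliptic coefficients. If $a\in H^1$ and $F\in L^\nu$, $2\le\nu<\infty$, then $\nabla a\in L^\nu$, with the corresponding estimate, in the interior and up to a flat boundary on which $a=0$. See [17, Chapter 7] and [23, §5.5].

**Lemma 4.1.** Let $\mathbf A$ be continuous and positive on $\overline{\mathcal R}$, and diagonal for $y=0,1$. Let $F\in L^\nu$ with $3<\nu<\infty$, and let $a_0,a_1$ be Lipschitz functions of $y$. Then (3.8) has a unique $H^1$ solution with
$$
a(0,\cdot)=a_0,\qquad a(L,\cdot)-a_1\ \text{constant},\qquad y\beta=0\ \text{ for }y=0,1 .
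$$
It satisfies $\beta(\xi,0)=0$ and
$$
\|(a,\beta)\|_{W^{1,\nu}}+\|\beta/y\|_{L^\nu}\le C\big(\|F\|_{L^\nu}+\|a_0\|_{\rm Lip}+\|a_1\|_{\rm Lip}\big). \tag{4.1}
$$
The constant depends only on $L$, $\nu$, and the ellipticity and modulus of continuity of $\mathbf A$.

*Proof.* Extend $\mathbf A$ to $\mathcal P$ by letting it act as $\mathbf A_{22}$ in the angular direction. The extension is continuous on the axis. By the Lax–Milgram theorem there is a unique $a\in H^1$ with the stated end conditions such that $G=\mathbf A\nabla a+F$ satisfies
$$
\int_{\mathcal P}G\cdot\nabla\eta=0 \tag{4.2}
$$
for every $\eta\in H^1$ that vanishes at $\xi=0$ and is constant at $\xi=L$. By uniqueness, $a$ is axisymmetric.

Near the wall, reflect the planar equation $\operatorname{div}(yG)=0$ evenly across $y=1$. Its coefficients remain continuous because $\mathbf A$ is diagonal there. The local theory now gives (4.1) for $a$.

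Define $y\beta=\int_0^yG_1\,y'dy'$. Testing (4.2) with $\eta=\int_y^1\zeta\,dy'$, where $\zeta\in C_c^\infty(\mathcal R)$, gives $(y\beta)_\xi=-yG_2$. Testing with functions of $\xi$ alone gives $\beta(\xi,1)=0$. Hardy's inequality in the variable $y^2$ gives, for every $\nu>1$ and $R\le1$,
$$
\int_0^R|\beta/y|^\nu\,y\,dy\le C_\nu\int_0^R|G|^\nu\,y\,dy. \tag{4.3}
$$
Since $\beta_\xi=-G_2$ and $\beta_y=G_1-\beta/y$, this proves (4.1). Continuity of $\beta$ and $\beta/y\in L^\nu$ force $\beta(\xi,0)=0$.

Conversely, (3.8) and the boundary conditions imply (4.2). This gives uniqueness. ∎

### 4.2. The map

Fix a path as in Theorem 2.2, and let
$$
\mathcal X=\{(a,\beta)\in C^{3/4}(\overline{\mathcal R})^2:\ \beta=0\text{ for }y=0,1\}.
$$
Given $(t,a,\beta)\in[0,1]\times\mathcal X$, we define the following objects in turn.

1. Put $\varphi(y)=-\int_y^1\beta_+(0,y')\,dy'$. Define $z,p,Z$ by (3.6), and put $S(y)=S_H(p|_{\xi=0},y)$.
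2. Put
$$
r^2=y^2+2\int_{\varphi(y)}^zZ_+\,dz',\qquad W=Z_+/r .
$$
Define $w,q,u$ by (3.2), and then $\tau$ and $f$.
3. Put $\hat r^2=2\int_0^ym\tau(z,y')\,y'dy'$ and $\vartheta=\hat r^2/r^2$.
4. Define $A,b$ by (3.5), and $\mathbf A,F$ by Lemma 3.2.

Let $\mathcal O$ be the set on which these steps give $p>p_-$, $0<q^2<c^2$ and a positive matrix $A$ on $\overline{\mathcal R}$. On $\mathcal O$, define $\mathcal T(t,a,\beta)$ as the solution of the linear problem (3.7)–(3.8) with these $\mathbf A,F,f$.

**Lemma 4.2.** The set $\mathcal O$ is open in $[0,1]\times\mathcal X$. The map $\mathcal T:\mathcal O\to\mathcal X$ is continuous and locally compact.

*Proof.* Only the axis needs comment. We have $0<y/r\le1$ and $|\beta|\le Cy^{3/4}$. The quantities
$$
W=\frac{\beta_+}g\frac yr,\qquad w=w_-\frac yr,\qquad f,\qquad b,\qquad \frac{\beta^2}y
$$
are $O(y^{1/2})$, locally uniformly in $(t,a,\beta)$. Thus they are continuous on $\overline{\mathcal R}$ and depend continuously on $(t,a,\beta)$ in the uniform norm. The same continuity then holds for $\tau$ and $\hat r/y$.

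The factor $\vartheta$ is bounded. It occurs only in $\vartheta rW/y=\vartheta\beta_+/g$ and in $\vartheta r^2/y^2=\hat r^2/y^2$. Consequently $A,\mathbf A,F$ are continuous and depend continuously on $(t,a,\beta)$, and $\mathbf A$ is diagonal for $y=0,1$.

Subtracting two linear problems and using (4.1) shows that $\mathcal T$ is continuous into $W^{1,16}(\mathcal P)$. This space embeds compactly into $C^{3/4}$. ∎

### 4.3. Identification of the fixed points

**Lemma 4.3.** The fixed points of $\mathcal T(t,\cdot)$ correspond exactly to the diverging solutions of ⟦FBP⟧. They satisfy $\beta>0$ on $[0,L]\times(0,1)$, unless both $D\equiv0$ and $(1-\lambda)w_-\equiv0$.

*Proof.* A diverging solution gives a fixed point, by Section 3 and uniqueness in Lemma 4.1.

Conversely, let $(a,\beta)$ be a fixed point. It belongs to $W^{1,\nu}$ for all $\nu<\infty$. If $\eta$ vanishes near $y=0$ and $y=1$, integration by parts and (3.7) give
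$$
\iint_{\mathcal R}\big\{(\nabla a-fe_2)\cdot J\nabla\eta+f_\xi\eta\big\}\,d\xi\,dy=\int_{\xi=0}(p_N'-f)\eta\,dy+(1-\lambda)\int_{\xi=L}f\eta\,dy. \tag{4.4}
$$

*Step 1: $Z\ge0$.* Suppose that $Z$ has a negative minimum. It is attained at a point with $0<y<1$. Near that point $a=p$, $W=0$ and $b=0$, and $r$ is independent of $\xi$. Thus (3.4) gives
$$
\nabla a-fe_2=\mathbf BJ\nabla Z
$$
with $\mathbf B$ positive. Moreover $f_\xi=f_pp_\xi=\mathbf d\cdot\nabla Z$ with $\mathbf d$ bounded.

Where this neighborhood meets $\xi=0$, the state is the normal-shock state, so $p_N'-f=D\ge0$. Also $f\ge0$. Hence (4.4) gives
$$
\iint\big(J^\top\mathbf BJ\nabla Z\cdot\nabla\eta+\eta\,\mathbf d\cdot\nabla Z\big)\ge0
$$
for all $\eta\ge0$ supported near the point. The test function need not vanish at $\xi=0$ or $\xi=L$.

Reflect evenly if the point lies on one of these ends. The weak Harnack inequality [18, Theorem 8.18] shows that $Z$ is constant near the point. The minimum set is therefore open and closed, which contradicts $Z=0$ on the wall.

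*Step 2: $\vartheta=1$.* Now $\beta\ge0$. On the shock, $p=p_N-ks^2/(1+s^2)$, $W=s/g$ and $S=S_H$. Together with (3.2), these identify the state there with that of (2.1). In particular $m\tau=1-sW$ on the shock.

Since $r_z=W=Z/r$, the observation after (3.5) gives $Z_y=my\tau_z$. Therefore
$$
\partial_y\frac{r^2}2=y-ysW|_{\xi=0}+my\big(\tau-\tau|_{\xi=0}\big)=my\tau .
$$
Thus $r=\hat r$, and (3.1)–(3.3) hold.

*Step 3: regularity.* The function $r$ is Lipschitz and comparable to $y$. Hence $W,w,\tau$ are Hölder continuous with every exponent below $1$, and so is $r/y$ by (3.1). It follows that $\mathbf A$ and $F$ are Hölder continuous, with $F=0$ on the axis.

Schauder theory for divergence equations [18, §8.11], [20, Theorem 5.54] gives $a\in C^{1,\alpha}$ in $\overline{\mathcal P}$ away from its two edges. There $G=\mathbf A\nabla a+F$ and
$$
\beta/y=\int_0^1G_1(\xi,y\zeta)\,\zeta\,d\zeta
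$$
are continuous, so $\beta$ is $C^1$ in $(\xi,y)$.

It follows that $p,S,W,w$ are $C^1$ in $(z,y)$ away from the wall corners, with $p_y=S'=W=w=0$ on the axis. Returning to the physical variables gives a solution of ⟦FBP⟧.

*Step 4: strict positivity.* Put $\hat Z=y\beta\ge0$. On compact subsets of $\{0<y<1\}$, equations (3.4), (3.8) and (3.9) give
$$
\nabla a-fe_2=y^{-1}\mathbf A^{-1}J\nabla\hat Z+O(\hat Z),\qquad f_\xi=O(|\nabla\hat Z|+\hat Z).
$$
On $\xi=0$ we have $p_N'-f\ge D-C\hat Z$. The resulting boundary term can be written as
$$
\int_{\xi=0}\hat Z\eta\,dy=-\iint\partial_\xi\big((1-\xi/L)\hat Z\eta\big).
$$
Thus (4.4) makes $\hat Z$ a nonnegative conormal supersolution of a linear elliptic equation with locally bounded coefficients. By reflection and the weak Harnack inequality, either $\hat Z>0$ on $[0,L]\times(0,1)$ or $\hat Z\equiv0$.

In the latter case $\nabla p=fe_2$. The two end conditions then give $D\equiv0$ and $(1-\lambda)w_-\equiv0$. ∎

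## 5. A priori estimates for diverging solutions

Throughout this section the solutions are diverging, the data are $K$-bounded, and $\mu\ge\kappa$. In Sections 5.1 and 5.2, constants depend only on $\gamma,K,\kappa$ unless stated otherwise.

### 5.1. Scale-invariant estimates

**Lemma 5.1.** There is $\alpha>0$ with the following property. If $B_R$ is a disc centered at $(z_0,y_0)\in\overline\Omega$ with $R\le y_0/4$, then
$$
\operatorname*{osc}_{\Omega\cap B_R}(p,W)+\Big(\iint_{\Omega\cap B_R}|\nabla(p,W)|^2\,dz\,dy\Big)^{1/2}\le C\Big(\frac R{y_0}\Big)^\alpha .
$$
The same estimate holds for $(a,\beta)$, and the oscillation estimate holds for $S$.

*Proof.* The change from $(z,y)$ to $(\xi,y)$ is uniformly bi-Lipschitz. The bounded function $a$ solves $\operatorname{div}(y\mathbf A\nabla a+yF)=0$, with $|F|\le C/y$. Its Dirichlet data have derivatives bounded by $C/y$, and the wall can be removed by reflection.

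Rescale by $y_0$. The De Giorgi–Nash estimates [18, Theorems 8.24 and 8.29] and Caccioppoli's inequality give the assertion for $a$.

By (3.8), $|\nabla\beta|\le C(|\nabla a|+1/y)$. Morrey's Dirichlet growth lemma therefore gives the assertion for $\beta$. The remaining assertions follow from (3.6), the Lipschitz bound for $r$, and $S=S_H(p|_{\xi=0},y)$. ∎

### 5.2. Rigidity

For $\Lambda>1$, put
$$
\mathcal N_\Lambda(z,y)=\overline\Omega\cap\{(z',y'):\ |z'-z|\le\Lambda y,\ \ y/\Lambda\le y'\le\Lambda y\}.
$$

**Theorem 5.2.** Consider a sequence of solutions with the same $K,\kappa$, and points $(z_n,y_n)\in\overline{\Omega_n}$ with $y_n>0$. Assume that for every $\Lambda>1$,
$$
\int_{y_n/\Lambda}^{\min\{1,\Lambda y_n\}}\Big(\frac{w_{-,n}^2}y+|\rho_{-,n}'|+|u_{-,n}'|\Big)dy\to0. \tag{5.1}
$$
Then $\sup W_n+\operatorname{osc}p_n\to0$ on $\mathcal N_\Lambda(z_n,y_n)$ for every $\Lambda>1$.

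*Proof. Step 1: limit flows.* Translate $z_n$ to $0$ and divide all lengths by $y_n$. By Lemmas 3.1 and 5.1, a subsequence of $(p_n,W_n,r_n,S_n)$ converges locally uniformly in $\{y>0\}$, up to the boundary. The gradients of $p_n$ and $W_n$ converge weakly in $L^2_{\rm loc}$.

The limit domain is
$$
\{\varphi(y)<z<L,\ 0<y<H\},\qquad L-\varphi\ge H/K .
$$
Here $H$ and $L$ may be infinite, and $\varphi$ is either nondecreasing and Lipschitz or identically $-\infty$. In particular, when $H=\infty$ the shock and the exit are not both present.

By (5.1), the upstream state tends to a constant and the swirl tends to zero boundedly in measure. So the limit satisfies (3.1), (3.2) and (3.4) with $w=f=0$ and $W\ge0$, together with the uniform bounds of Lemmas 3.1 and 5.1. On those boundaries that are present:

- $p=p_N-k\beta^2/(1+\beta^2)$ on the shock;
- $p$ is a constant $p_e$ at the exit;
- $r=H$ on the wall.

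Call any object with these properties a *limit flow*. The same compactness shows that limits of translates and dilates of a limit flow are limit flows. It suffices to prove that every limit flow is *trivial*, meaning that $W\equiv0$ and $p$ is constant.

*Step 2: the pressure on the axis.* Taking the curl of $\nabla p=A^{-1}(J\nabla Z/y-b)$ gives
$$
\operatorname{div}(\mathbf B\nabla Z+\mathbf dZ)=0,
$$
where $y\mathbf B$ is uniformly elliptic and $|\mathbf d|\le C/y^2$. Let $Q$ be a square of side $y/8$ centered at height $y$, whose fourfold enlargement lies in the domain. Since $Z\ge0$, Harnack's inequality [18, Theorem 8.20] and Caccioppoli's inequality give
$$
\sup_QW\le C\inf_QW,\qquad \iint_Q|\nabla p|\le C\iint_Q\frac Wy. \tag{5.2}
$$

Let $I\Subset(\varphi(0),L)$ be an interval, and let $I^d$ be its $d$-neighborhood. For small $h>0$ define
$$
E(I,h)=\int_I\int_0^h\frac Wy\,dy\,dz,\qquad e(z,h)=\int_0^h\Big(|p_y|+\frac Wy\Big)dy .
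$$
Along a streamline, $\int W\,dz\le\sup_zr\le Cy$. Covering $I\times(0,h)$ by squares as above, with bounded overlap, we obtain
$$
E(I,h)\le Ch,\qquad \int_Ie(z,h)\,dz\le CE(I^h,h). \tag{5.3}
$$
Hence $p_0(z)=\lim_{y\to0}p(z,y)$ exists for almost every $z$, and
$$
\int_I|p(z,h)-p_0(z)|\,dz\le Ch .
$$
This bound is uniform, so these traces converge in $L^1_{\rm loc}$ whenever limit flows converge.

For $z_1<z_2$ and small $y$, (3.1) gives
$$
0\le\int_{z_1}^{z_2}Z(z,y)\,dz=m\int_0^y\big(\tau(z_2,y')-\tau(z_1,y')\big)\,y'dy'. \tag{5.4}
$$
Here $\tau=\sqrt{1+W^2}/(\rho q)$. On each streamline, $1/(\rho q)$ is a function of $p$. Its derivative lies between positive constants on the interval where $\kappa\le q\le(1-\kappa)c$.

Suppose that $e(z_i,h)<\infty$ for $i=1,2$ and that $p_0(z_2)<p_0(z_1)$. Since $\int_0^yW(z_2,y')\,y'dy'=o(y^2)$, the right side of (5.4) is then negative for small $y$. This is impossible, so $p_0$ is nondecreasing.

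*Step 3: unique continuation from the axis.* We claim that a limit flow is trivial if $p_0$ is constant on some open interval $I_0$.

Let $I\subset[z_1,z_2]\subset I_0$, with $e(z_i,h)<\infty$. For $y<h$, (5.4) gives
$$
\int_IZ(z,y)\,dz\le Cy^2\big(e(z_1,h)+e(z_2,h)\big).
$$
Since $W/y\le Z/y^2$, it follows that $E(I,h)\le Ch\,(e(z_1,h)+e(z_2,h))$.

Average $z_1$ and $z_2$ over the two intervals of length $\Lambda h$ adjacent to $I$. By (5.3),
$$
E(I,h)\le\frac C\Lambda E(I^{2\Lambda h},h).
$$
Fix $\Lambda\ge1$ so that $C/\Lambda\le1/2$, and fix $I\Subset I_0$. For small $h$ we can iterate this inequality at least $c_1/h$ times inside a fixed compact part of $I_0$, where $c_1>0$. Therefore
$$
E(I,h)\le C\,2^{-c_1/h}.
$$

If $W\not\equiv0$, Harnack's inequality gives $W>0$ in the interior. A chain of $O(|\log y|)$ squares then gives $W(z,y)\ge c_2y^C$ for $z\in I$ and small $y$, where $c_2>0$. Thus $E(I,h)$ is bounded below by a multiple of a power of $h$, a contradiction. Hence $W\equiv0$, and (3.4) gives $\nabla p=0$.

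*Step 4: the ends of the axis.* Let $p_0^-\le p_0^+$ be the limits of $p_0$ at the left and right ends of the axis. By Step 3, it remains to show that they agree.

If the shock is present, blow up at $(\varphi(0),0)$. The resulting limit flow has constant trace $p_0^-$, so it is trivial. Its shock condition gives $p_0^-=p_N$. In the same way, $p_0^+=p_e$ if the exit is present.

Suppose that $H=\infty$. Blow down about the finite end of the axis if there is one, and about any point of the axis otherwise. The limit has trace $p_0^+$ on the right half-line if $L=\infty$, and trace $p_0^-$ on the left half-line if $\varphi\equiv-\infty$. It is therefore trivial. Its constant pressure also equals $p_N$ if there is a shock, and $p_e$ if there is an exit. In every case $p_0^-=p_0^+$.

Suppose that $H<\infty$. As in Lemma 3.1, the wall pressure is nonincreasing. Denote its end values by $p_w^-\ge p_w^+$. At a finite end, the boundary condition and $W=0$ on the wall give $p_w^\pm=p_0^\pm$. At an infinite end, translate toward that end. The limit has constant trace and is trivial, so again $p_w^\pm=p_0^\pm$. Thus
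$$
p_0^-\le p_0^+=p_w^+\le p_w^-=p_0^- .
$$
This completes the proof. ∎

### 5.3. Compactness

**Lemma 5.3.** For the path in Theorem 2.2 and every $\kappa>0$, the fixed points with $\mu\ge\kappa$ form a compact subset of $\mathcal O$.

*Proof.* Constants may now depend on the path and on $L$. Along the path, (5.1) holds whenever $y_n\to0$. Theorem 5.2 therefore shows that $\beta\to0$ as $y\to0$, uniformly over the fixed points in question. By (3.9), for every $\epsilon>0$ there is $y_\epsilon>0$ such that
$$
|F|\le C+\epsilon\beta/y\quad\text{for }y\le y_\epsilon,\qquad |F|\le C_\epsilon\quad\text{for }y\ge y_\epsilon. \tag{5.5}
$$

*Step 1: a uniform modulus of continuity.* Subtract from $a$ the linear interpolation in $\xi$ of its end values, which is uniformly Lipschitz. Call the difference $\tilde a$. The energy estimate, (4.3) and (5.5) bound $\|\nabla\tilde a\|_{L^2(\mathcal P)}$.

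Let $\mathcal P_R=\mathcal P\cap\{|\xi-\xi_0|<R,\ y<R\}$ with $R\le y_\epsilon$ small, and put $\mathcal E(R)=\int_{\mathcal P_R}|\nabla\tilde a|^2$. For small $\epsilon$, (4.3) and (5.5) give
$$
\int_{\mathcal P_R}\frac{\beta^2}{y^2}\le C\big(\mathcal E(R)+R^3\big),\qquad \int_{\mathcal P_R}|F|^2\le C\epsilon^2\mathcal E(R)+CR^3 .
$$
Compare $\tilde a$ with the solution of $\operatorname{div}(\mathbf A\nabla h)=0$ in $\mathcal P_R$ that has the same boundary values. The De Giorgi–Nash and Caccioppoli estimates for $h$ give, for some $\alpha\in(0,1)$,
$$
\mathcal E(R')\le C\big((R'/R)^{1+2\alpha}+\epsilon^2\big)\mathcal E(R)+CR^3\qquad(R'<R).
$$
Fix $\epsilon$ small. The iteration lemma [17, Lemma 5.13] gives $\mathcal E(R)\le CR^{1+\alpha}$.

Consequently, on a planar disc of radius $y_0/4$ centered at height $y_0$,
$$
\iint\Big(|\nabla a|^2+|\nabla\beta|^2+\frac{\beta^2}{y^2}\Big)d\xi\,dy\le Cy_0^\alpha .
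$$
Interpolation with Lemma 5.1 gives $\operatorname{osc}a+\sup\beta\le Cy_0^{\alpha'}$ on this disc, for some $\alpha'>0$. Summing over dyadic heights shows that $a$ and $\beta$ are uniformly Hölder continuous on $\overline{\mathcal R}$.

*Step 2: conclusion.* As in Step 3 of Lemma 4.3, the functions $W,w,\tau,r/y$ are now equicontinuous. Hence so is $\mathbf A$, and (4.1) holds with a uniform constant. With $\nu=16$, it follows from (5.5) that
$$
\|(a,\beta)\|_{W^{1,16}}+\|\beta/y\|_{L^{16}}\le C_\epsilon+C\epsilon\|\beta/y\|_{L^{16}} .
$$
Taking $\epsilon$ small gives relative compactness in $[0,1]\times\mathcal X$. The bounds of Lemma 3.1 and the inequality $\mu\ge\kappa$ pass to the limit. Every limit therefore belongs to $\mathcal O$ and is a fixed point. ∎

## 6. Existence and breakdown of shock solutions

### 6.1. Proof of Theorem 2.2

At $t=0$, apply Theorem 5.2 to a constant sequence. It shows that the only fixed point is the normal shock $\omega_0=(p_N,0)$.

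For the uniform inflow we have $f=0$. Near $\omega_0$, the formulas of Lemma 3.2 give $|F|\le C\beta^2/y$. By (4.1),
$$
\|\mathcal T(0,\omega)-\omega_0\|_{\mathcal X}\le C\|\omega-\omega_0\|_{\mathcal X}^2 .
$$
So the Leray–Schauder index of $\omega_0$ is $1$.

Let $\Sigma\subset\mathcal O$ be the set of fixed points, and let $\mathscr K$ be its component containing $(0,\omega_0)$. Suppose that both (i) and (ii) fail. Then $\mathscr K$ misses $t=1$, and it is compact by Lemma 5.3.

By Lemma 4.2, $\Sigma$ is locally compact. Hence the compact component $\mathscr K$ lies in a compact, relatively open subset $\Sigma'$ of $\Sigma$ that also misses $t=1$. Choose a small open neighborhood $\mathcal V$ of $\Sigma'$ such that $\overline{\mathcal V}\subset\mathcal O$, $\overline{\mathcal V}\cap\Sigma=\Sigma'$, and $\mathcal T$ is compact on $\overline{\mathcal V}$.

By generalized homotopy invariance, as in [25], the degree $\deg(I-\mathcal T(t,\cdot),\mathcal V_t,0)$ is independent of $t$. It equals $1$ at $t=0$ and $0$ at $t=1$, a contradiction.

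The physical solution depends continuously on the fixed point. The remaining assertions are contained in Lemmas 3.1 and 4.3. ∎

### 6.2. Proof of Theorem 2.3

For any solution, the axis and the wall are streamlines that cross the shock normally, and the swirl is constant along each of them. The conditions $u>0$ and $q<c$ give
$$
p(L,0)<x_0e^{-\Pi},\qquad p(L,1)>x_* .
$$
Since $x_0/x_*=((\gamma+1)/2)^{\gamma/(\gamma-1)}$, we obtain
$$
\log\frac{p(L,1)}{p(L,0)}>\Pi-\frac\gamma{\gamma-1}\log\frac{\gamma+1}2. \tag{6.1}
$$
If $\lambda=0$, the left side vanishes, and (2.4) follows.

Otherwise, let the solution be diverging and $(rw_-)^2$ nondecreasing. Since $y\le r$, at the exit we have $w^2=y^2w_-^2(y)/r^2\le w_-^2(r)$. By (2.2) and Lemma 3.1,
$$
\partial_r\log p=\frac{\lambda\gamma w^2}{c^2r}\le\frac{\lambda\gamma w_-^2(r)}{c_*^2r}.
$$
Thus the left side of (6.1) is at most $\lambda\Pi/c_*^2$. This proves (2.4).

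Now apply Theorem 2.2 to the path $\sigma w_-$, $0\le\sigma\le\sigma_1$, with $\sigma_1$ so large that (2.4) fails. This is possible because $c_*>1$. Alternative (ii) must then hold. Let $\sigma_*$ be the supremum of $\sigma$ on $\mathscr K$. It is positive, because the normal shock is the only diverging solution for $\sigma=0$. Connectedness gives a solution for every $\sigma<\sigma_*$. ∎

### 6.3. Proof of Theorem 2.4

*Part (b).* It suffices to consider a sequence of solutions with $\mu\ge\kappa$ and $\delta\to0$. We omit the index. All terms $o(1)$ below are uniform on $\overline\Omega$.

The data are $K'$-bounded for a fixed $K'$, and (5.1) holds for every choice of points. Theorem 5.2 gives, for each $\Lambda$,
$$
W=o(1),\qquad \sup_{(z,y),\,y>0}\ \operatorname*{osc}_{\mathcal N_\Lambda(z,y)}p=o(1). \tag{6.2}
$$
In particular $\varphi'=o(1)$ and $S=S_N+o(1)$. Put $x=p/p_-(y)$. Then $x$ also satisfies the oscillation bound in (6.2), and (3.2) gives
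$$
\frac\rho{\rho_-}=\bar\rho(x)+o(1),\qquad c=\bar c(x)+o(1),\qquad q^2=\bar u^2(x)+w_-^2\Big(1-\frac{y^2}{r^2}\Big)+o(1).
$$

On each segment $\{z\}\times[y/\Lambda,y]$, the function $x$ is constant up to $o(1)$. Also $w_-=o(1)$ there, outside a set of relative measure $o(1)$. Using $\kappa\le q\le(1-\kappa)c$ outside this set, we see that $x$ stays in a fixed compact subinterval of $(x_*,x_0)$. Outside the same set, $m\tau=1/j(x)+o(1)$.

Since $m\tau$ is bounded and $\Lambda$ is arbitrary, (3.1) gives
$$
\frac{r^2}{y^2}=\frac1{j(x)}+o(1). \tag{6.3}
$$
Along a streamline, $r/y$ increases from $1$. Hence
$$
x_N-o(1)\le x(z,y)\le x(L,y)+o(1). \tag{6.4}
$$
On the wall $r=y$, so $x(L,1)=x_N+o(1)$.

From (6.3) we also get $u=\bar q(x,w_-)+o(1)$, and
$$
f=p_-'\,\frac{M(y/r)^4}u=p_-'\big(\Phi(x,w_-)+o(1)\big).
$$
The exit condition $p_y=\lambda f$ therefore reads
$$
-y\,\partial_yx(L,y)=\gamma w_-^2\big(x-\lambda\Phi(x,w_-)+o(1)\big).
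$$
Near the range of $x$, the function $\Phi$ is Lipschitz in $x$, uniformly for $|w_-|\le K$. Moreover $\gamma\int_0^1w_-^2\,dy/y\le K$. Gronwall's inequality shows that $X$ stays away from $x_0$ and that
$$
x(L,y)=X(y)+o(1).
$$

By (6.4) and continuity, the range of $x$ on the streamline $y$ is $[x_N,X(y)]$, up to $o(1)$. This gives $\max q/c=\bar M+o(1)$.

On that interval, $\bar q(x,w_-)\ge\bar u(x)\ge\bar u(X(0))$, with equality when $y=0$ and $x=X(0)$. Thus $\min u=\bar u(X(0))+o(1)$, which proves (b).

*Part (a).* Consider the path $\sigma w_-$, $0\le\sigma\le1$. On $[x_N,x_0)$, the right side of (2.5) is nonnegative and nondecreasing in $\sigma$. By comparison, $X$ is nondecreasing in $\sigma$. The same is true of $\bar q(x,\sigma w_-)$. Hence $\bar\mu\ge\kappa$ along the whole path.

Apply (b) with margin $\kappa/2$ and error $\kappa/4$. For small $\delta_0$, every diverging solution on this path with $\mu\ge\kappa/2$ then has $\mu\ge3\kappa/4$.

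The normal shock has $\mu=\bar\mu\ge\kappa$. Since $\mu$ is continuous and $\mathscr K$ is connected, $\mu\ge3\kappa/4$ throughout $\mathscr K$. This excludes alternative (ii) of Theorem 2.2, so $\mathscr K$ reaches $\sigma=1$. ∎

### 6.4. Proof of Corollary 2.5

For $\lambda=0$, equation (2.5) gives $X(y)=x_N/p_-(y)$. Thus $X(0)<x_0$ exactly when $\Pi<\Pi_*$.

For $x\in[x_N,x_0]$ we have $0\le j\le1$ and $\bar u(x)\le\bar u(x_N)j(x)$. Therefore
$$
\bar q^2\le j\,\bar u(x_N)^2+(1-j)w_0^2\le\max\{\bar u(x_N)^2,w_0^2\},
$$
while $\bar c(x)\ge\bar c(x_N)$. So $\bar M\le\max\{\bar u(x_N),w_0\}/\bar c(x_N)<1$.

If $\Pi<\Pi_*$, the numbers $\bar\mu_n$ are bounded away from zero for large $n$, and Theorem 2.4(a) gives the solutions. Conversely, if solutions with $\mu_n\ge\kappa>0$ exist, Theorem 2.4(b) gives $\bar u(x_Ne^{\Pi})\ge\kappa$. Hence $\Pi<\Pi_*$. Part (b) also gives the stated limits. ∎
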